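# The Back-reacted Stress-Energy Tensor and Heat Current of Flavor Fields from AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete order $N_fN_c$ stress-energy tensor of an $\mathcal N=4$ super-Yang-Mills plasma with $\mathcal N=2$ flavor fields, at finite baryon density and in constant electric and magnetic fields of arbitrary strength and orientation. We solve for the linearized back-reaction of the dual D7-branes by quadratures. The result has no infrared divergence and takes a two-fluid form. Its momentum density and anisotropic stress are fixed by three coefficients, each a single radial integral. Comparing with the force on a static test quark, we show that the heat current vanishes in the frame where that quark feels no drag, to all orders in the external fields. We extend the solution to include gradients of temperature and velocity. With pinned heavy quarks as impurities, we obtain finite thermoelectric and Nernst coefficients at arbitrary magnetic field.

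## 1. Introduction

An electric field or a temperature gradient drives both charge and heat through a conductor:
$$
\vec J=\sigma\vec E-\alpha\vec\nabla T,\qquad \vec Q=T\alpha\vec E-\bar\kappa\vec\nabla T .
$$
The heat current $\vec Q$ is the energy current minus the parts carried by the charge and by the magnetization. To find $\alpha$ one must therefore know the stress-energy tensor of a current-carrying state.

We will study $\mathcal N=4$ $SU(N_c)$ super-Yang-Mills (SYM) theory at large $N_c$ and large 't Hooft coupling $\lambda$, coupled to $N_f\ll N_c$ fundamental hypermultiplets. The dual description is a set of probe D7-branes in AdS-Schwarzschild times $S^5$ [1]. The baryon current of this system is known to all orders in constant $\vec E$ and $\vec B$ [2–4].

Its stress-energy tensor was first studied by Karch, O'Bannon and Thompson [5], who integrated the D7-branes' stress-energy tensor over the radial direction. Their energy and momentum densities diverge at the horizon, with coefficients equal to the rates of energy and momentum loss. They observed that the integrals omit the response of the horizon, which is of the same order. They could not extract $\alpha$, and proposed a fluid/gravity treatment as the next step. Ref. [4] extended the integrals to $\vec E\cdot\vec B\neq0$, with the same divergences. Ref. [6] removed the divergences by ending the integrals at the horizon of the open string metric.

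Parts of the back-reaction have since been computed, mostly for the study of entanglement. Ref. [7] treats the heating of the plasma at zero density and $B=0$. Ref. [8] treats the traceless metric perturbation and an auxiliary scalar response, for massless flavors at finite density and $B=0$. Back-reacted stress-energy tensors are known in equilibrium at $E=0$ [9], and for a neutral Einstein-Maxwell plasma in an electric field at late times [10]. To our knowledge the full stress-energy tensor of the driven D3/D7 system has not been obtained.

In this paper we obtain it. For a homogeneous state with baryon density $\rho$, our main result is
$$
\begin{aligned}
\langle T^{ti}\rangle&=Ts\,u^i+K\rho J^i+\chi_B\,(\vec E\times\vec B)^i,\\
\langle T^{\langle ij\rangle}\rangle&=K J^{\langle i}J^{j\rangle}-\chi_E\,E^{\langle i}E^{j\rangle}-\chi_B\,B^{\langle i}B^{j\rangle},
\end{aligned}\tag{1.1}
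$$
together with the energy density (3.14) and the trace (3.15). Brackets on indices denote the symmetric traceless part, and $s$ is the entropy density. The coefficients $K$, $\chi_E$ and $\chi_B$ are the time-independent integrals (3.13). The velocity $\vec u$ is the one measured by the drag on a static test quark.

Eq. (1.1) holds for any flavor mass for which the D7-branes reach the horizon smoothly. For massless flavors we show that they do so at all $\rho$, $\vec E$ and $\vec B$. We will also see that the prescription of ref. [6] does not give the field theory's stress.

The idea of defining the rest frame by vanishing drag comes from work on anomalous fluids near equilibrium [11, 12]. Here it lets us separate the flavor fields from the plasma far from equilibrium, which was the obstacle met in ref. [5].

The paper is arranged as follows. Section 2 solves the back-reaction problem for a general homogeneous probe, and section 3 applies the solution to the D7-branes. Section 4 treats the heat current, gradients and thermoelectric response. Section 5 checks several limits, and section 6 concludes. Two appendices contain the longer algebra.

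## 2. The Back-reaction of a Homogeneous Probe

We set the AdS radius to one and write the background as
$$
ds^2=-h\,dt^2+\frac{dr^2}{h}+r^2d\vec x^2=2\,dv\,dr-h\,dv^2+r^2d\vec x^2,\qquad h=r^2-\frac{r_h^4}{r^2}.\tag{2.1}
$$
Here $r_h=\pi T$ and $dv=dt+dr/h$, with $v=t$ at the boundary. Greek indices run over the field theory directions. Primes and dots denote $\partial_r$ and $\partial_v$. With $\kappa_5\equiv8\pi G=4\pi^2/N_c^2$, the energy and enthalpy densities of the $\mathcal N=4$ plasma are
$$
\epsilon_0=\frac{3r_h^4}{2\kappa_5},\qquad Ts=\frac{2r_h^4}{\kappa_5}.
$$

The D7-brane action is proportional to $\mathcal N=\lambda N_fN_c/(2\pi)^4$. We work to first order in $\varepsilon=\kappa_5\mathcal N$, with all other dimensionless parameters held fixed.

### 2.1 Reduction to Five Dimensions

The linearized supergravity equations commute with the $SO(6)$ symmetry of the background, and $\langle T^{\mu\nu}\rangle$ is a singlet. We therefore need only the singlet part of the source, as in ref. [13].

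The singlet fields are the five-dimensional Einstein-frame metric, the breathing mode, the axio-dilaton and the two-forms [14]. All but the metric are constant or zero in the background, so they enter the five-dimensional Einstein equation only at second order.

One might worry that the coupling $C_4\wedge F\wedge F$ sources the metric indirectly through the five-form [13]. A singlet variation of $C_4$, however, has all four legs along $AdS_5$. So does $F\wedge F$ in our ansatz, and their wedge product vanishes. We are left with
$$
R_{ab}-\tfrac12Rg_{ab}-6g_{ab}=\kappa_5\,U_{ab},\tag{2.2}
$$
where $U_{ab}$ is the variation of the probe action with respect to the five-dimensional metric.

### 2.2 The Metric

Let $\mathcal U^a{}_b\equiv r^3U^a{}_b$. Suppose that it depends only on $r$, is conserved, and is smooth at $r_h$ in ingoing coordinates. Conservation makes the radial fluxes constant, and we write them as
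$$
\mathcal U^r{}_v=\mathcal P,\qquad \mathcal U^r{}_i=-\mathcal F_i .
$$
We take the metric
$$
ds^2=2e^{\beta}dv\,dr-e^{2\beta}\Big(r^2-\frac{2\kappa_5\mathcal M}{3r^2}\Big)dv^2+r^2(\delta_{ij}+H_{ij})(dx^i-V^idv)(dx^j-V^jdv).\tag{2.3}
$$
The functions $\beta(r)$, $\mathcal M(v,r)-\epsilon_0$, $V^i(v,r)$ and the traceless $H_{ij}(r)$ are all of first order. Defining $p_i=-r^5V_i'/2\kappa_5$, eq. (2.2) becomes
$$
\mathcal M'=-\mathcal U^v{}_v,\qquad \dot{\mathcal M}=\mathcal P,\qquad 3r^2\beta'=\kappa_5\,\mathcal U^v{}_r,\tag{2.4a}
$$
$$
p_i'=\mathcal U^v{}_i,\qquad \dot p_i=\mathcal F_i,\tag{2.4b}
$$
$$
(r^3h\,H_{ij}')'=-2\kappa_5\,\mathcal U^{\langle i}{}_{j\rangle}.\tag{2.4c}
$$
The first line is the usual set of equations for a metric of Vaidya type. The second follows from the identity $R^a{}_bk^b=\nabla_b\nabla^ak^b$ for the Killing vector $k=\partial_i$, which has $r^3\nabla^vk^r=\kappa_5p_i$. The third is the massless scalar equation obeyed by tensor modes. The remaining equation, the spatial trace, follows from these by the radial Bianchi identity and conservation of $U_{ab}$.

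The solution that is smooth on the future horizon and leaves the boundary metric unchanged is
$$
\begin{aligned}
\mathcal M&=\mathcal M(0,r_h)+\mathcal Pv-\int_{r_h}^r dr_1\,\mathcal U^v{}_v,&
p_i&=p_i(0,r_h)+\mathcal F_iv+\int_{r_h}^r dr_1\,\mathcal U^v{}_i,\\
V_i&=2\kappa_5\int_r^\infty \frac{dr_1}{r_1^5}\,p_i,&
H_{ij}&=2\kappa_5\int_r^\infty\frac{dr_1}{r_1^3h}\int_{r_h}^{r_1}dr_2\,\mathcal U^{\langle i}{}_{j\rangle}.
\end{aligned}\tag{2.5}
$$
The constant in $\beta$ is fixed by $g_{vv}/r^2\to-1$. The constants $\mathcal M(0,r_h)$ and $p_i(0,r_h)$ are the initial energy and momentum of the plasma. Allowing $H_{ij}$ to depend on $v$ would add only decaying quasinormal modes.

We will need the horizon velocity $\vec V_H(v)\equiv\vec V(v,r_h)$. From eq. (2.5),
$$
\dot{\vec V}=\frac{r_h^4}{r^4}\,\dot{\vec V}_H,\qquad Ts\,\dot{\vec V}_H=\vec{\mathcal F}.\tag{2.6}
$$

### 2.3 The Boundary Stress-Energy Tensor

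Let $\gamma_{\mu\nu}$ and $\mathcal K_{\mu\nu}$ be the induced metric and extrinsic curvature of the surface $r=r_c$. The field theory's stress-energy tensor is [15]
$$
\langle T^\mu{}_\nu\rangle=\lim_{r_c\to\infty}\Big[\frac{\sqrt{-\gamma}}{\kappa_5}\big(\mathcal K\delta^\mu_\nu-\mathcal K^\mu{}_\nu-3\delta^\mu_\nu\big)+\text{c.t.}\Big],\tag{2.7}
$$
where "c.t." denotes the probe's counterterms. For the metric (2.3), up to terms that vanish in the limit, the first term gives

- an energy density $\mathcal M(v,r_c)$,
- a momentum density $p_i(v,r_c)$,
- a traceless stress $-r_c^3hH_{ij}'/2\kappa_5$.

We now express these in terms of horizon data. The apparent horizon lies at $3r^4=2\kappa_5\mathcal M$. Hence, to first order, $\mathcal M(v,r_h)=\epsilon_0(s_A)$, where $s_A(v)$ is the entropy density of the apparent horizon and $\epsilon_0(s)$ is the $\mathcal N=4$ equation of state.

For the momentum, the symmetry $U_{vi}=U_{iv}$ reads $h\,\mathcal U^v{}_i=-\mathcal F_i-r^2\mathcal U^i{}_v$. Since $(h/r^2)'p_i=-Ts\,V_i'$, eq. (2.4b) gives
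$$
\Big(\frac{h}{r^2}\,p_i+Ts\,V_i\Big)'=-\,\mathcal U^i{}_v-\frac{\mathcal F_i}{r^2}.
$$
This is a sourced version of the radially conserved heat current of ref. [16]. Integrating from the horizon and using eq. (2.6), we arrive at
$$
\langle T^{tt}\rangle=\epsilon_0(s_A)-\int_{r_h}^{r_c}dr\,\mathcal U^v{}_v+\text{c.t.},\tag{2.8a}
$$
$$
\langle T^{ti}\rangle=Ts\,u^i-\int_{r_h}^{r_c}dr\,\mathcal U^i{}_v+\text{c.t.},\qquad \vec u\equiv\vec V_H-\frac{\dot{\vec V}_H}{r_h},\tag{2.8b}
$$
$$
\langle T^{\langle ij\rangle}\rangle=\int_{r_h}^{r_c}dr\,\mathcal U^{\langle i}{}_{j\rangle}+\text{c.t.}\tag{2.8c}
$$

Every integrand is smooth at the horizon. All time dependence lies in $s_A$ and $\vec u$, which obey $T\dot s_A=\mathcal P$ and $Ts\,\dot{\vec u}=\vec{\mathcal F}$.

The densities of ref. [5] are instead integrals of $\mathcal U^t{}_\mu=\mathcal U^v{}_\mu-\mathcal U^r{}_\mu/h$. Their divergences come from the last term, that is, from the use of slices of constant $t$.

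### 2.4 A Test Quark

So far $\vec u$ is only a combination of metric functions. To give it a meaning in the field theory, we hold an infinitely heavy quark, neutral under $U(1)_B$, at rest in the plasma. Its dual is a string $\vec x=\vec X(v,r)$ with tension $T_F=\sqrt\lambda/2\pi$ and $\vec X(v,\infty)=0$.

We average the force over the string's position on the $S^5$ and over quarks and antiquarks. At first order this removes the non-singlet fields and the two-forms. Homogeneous scalar and tensor perturbations exert no force, by rotational symmetry. The Nambu-Goto Lagrangian then reduces to
$$
\mathcal L_F=-\tfrac12T_F\,r^2\big[h\vec X'^2+2\vec X'\cdot(\dot{\vec X}-\vec V)\big].
$$
Its equation of motion is
$$
\vec\Pi'=-r^2\dot{\vec X}',\qquad \vec\Pi\equiv r^2\big(h\vec X'+\dot{\vec X}-\vec V\big),\tag{2.9}
$$
and the force on the quark is $\vec f=-T_F\vec\Pi(\infty)$.

Since $\vec V$ is linear in $v$, so is $\vec X$ once transients have decayed. Eq. (2.9) then says that $\dot{\vec\Pi}$ is independent of $r$. Smoothness at the horizon fixes $\dot{\vec\Pi}=-r_h^2\dot{\vec V}_H$, and with eq. (2.6) this gives
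$$
\dot{\vec X}'=-\frac{r_h^2\,\dot{\vec V}_H}{r^2(r^2+r_h^2)}.
$$
Smoothness also requires $\vec\Pi(r_h)=r_h^2\big(\dot{\vec X}(r_h)-\vec V_H\big)$. Integrating eq. (2.9),
$$
\vec\Pi(\infty)=-r_h^2\vec V_H-\int_{r_h}^\infty dr\,(r^2+r_h^2)\,\dot{\vec X}'=-r_h^2\vec V_H+r_h\dot{\vec V}_H .
$$
The combination that appeared in eq. (2.8b) has reappeared:
$$
\vec f=\Gamma_q\,\vec u,\qquad \Gamma_q=\frac\pi2\sqrt\lambda\,T^2 .\tag{2.10}
$$
Here $\Gamma_q$ is the standard drag coefficient [17]. Thus $\vec u$ is the velocity of the plasma as measured by a static quark, including the effect of the plasma's acceleration.

## 3. The Stress-Energy Tensor of Flavor Fields

### 3.1 The D7-brane Solution

We write the $S^5$ metric as $d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,ds^2_{S^3}$, with the D7-branes wrapping the $S^3$. We absorb $2\pi\alpha'$ into the gauge field and the mass, and its inverse into the current. Our ansatz is
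$$
F_{ti}=-E_i,\qquad F_{ij}=\epsilon_{ijk}B_k,\qquad F_{r\mu}=A'_\mu(r),\qquad \theta(r),\qquad \phi(r).
$$
Near the boundary $r\sin\theta\,e^{i\phi}=m+c/r^2+\dots$, where the mass $m$ is real and $c$ gives the condensate.

We keep $\phi$ because the Wess-Zumino term, proportional to $\cos^4\theta\,\phi'\,\vec E\cdot\vec B$, sources it when $\theta\neq0$ (see also ref. [18]). That term contains neither the metric nor $A_\mu'$, so it affects only the equations for the embedding.

Let $\gamma_{\mu\nu}=\mathrm{diag}(-h,r^2,r^2,r^2)$, and define
$$
\tau=\mathcal N\cos^3\theta,\qquad n^2=1+h\,(\theta'^2+\sin^2\theta\,\phi'^2),\qquad G_{\mu\nu}=\gamma_{\mu\nu}+F_{\mu\alpha}\gamma^{\alpha\beta}F_{\nu\beta},
$$
$$
\xi=-\det(\gamma+F)=(r^4-r_h^4)(r^4+B^2)-r^4E^2-(\vec E\cdot\vec B)^2 .
$$
The symmetric part of $(\gamma+F)^{-1}$ is the inverse $G^{\mu\nu}$ of $G_{\mu\nu}$. The Born-Infeld Lagrangian is therefore
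$$
\mathcal L=-\tau\sqrt{\xi\,\big(n^2/h+A'_\mu G^{\mu\nu}A'_\nu\big)}.\tag{3.1}
$$
The constants of motion $J^\mu=\partial\mathcal L/\partial A'_\mu=(\rho,\vec J)$ are the expectation values of the baryon current [2]. Let $\mathcal F_\mu=F_{\mu\nu}J^\nu$, so that $\mathcal F_t=-\vec E\cdot\vec J$ and $\vec{\mathcal F}=\rho\vec E+\vec J\times\vec B$. The Legendre transform of eq. (3.1) is
$$
\mathcal L-J^\mu A'_\mu=-\frac{n}{\sqrt h}\,W,\qquad W^2=\tau^2\xi-\gamma_{\mu\nu}J^\mu J^\nu-\gamma^{\mu\nu}\mathcal F_\mu\mathcal F_\nu,\tag{3.2}
$$
where $W$ has the sign of $\xi$. With $w\equiv\sqrt h\,W$, we have $A'_\mu=-(n/w)\,G_{\mu\nu}J^\nu$.

The function $\xi$ vanishes at the open string horizon $r_*\ge r_h$:
$$
\xi=(r^4-r_*^4)(r^4+r_0^4),\qquad r_0^4\equiv\frac{r_h^4B^2+(\vec E\cdot\vec B)^2}{r_*^4}.
$$
A star will denote evaluation at $r_*$. Define
$$
\zeta=\tau^2r^2,\qquad \Sigma=\sqrt{\rho^2+\zeta\,(r^4+B^2)},\qquad \Delta=\frac{\zeta-\zeta_*}{r^4-r_*^4}.\tag{3.3}
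$$
Regularity at $r_*$ fixes the current [2–4]. In vector form the known result is
$$
\vec J=\frac{1}{r_*^4+B^2}\Big[\Sigma_*\Big(r_*^2\vec E+\frac{\vec E\cdot\vec B}{r_*^2}\,\vec B\Big)+\rho\,\vec E\times\vec B\Big].\tag{3.4}
$$
It does not involve $n$, so it is unaffected by $\phi'$.

With this current $w^2$ factorizes, as we show in appendix A:
$$
w=\frac{r^4-r_*^4}{r^2}\sqrt D,\qquad
D=\frac{r_h^4}{r_*^4}\big(\rho^2+\zeta_*B^2\big)+\zeta_*r^4+(r^4-r_h^4)(r^4+r_0^4)\,\Delta .\tag{3.5}
$$

We consider smooth embeddings that reach the horizon with $D>0$. For the massless solution $\theta=0$ we have $n=1$ and $\Delta=\mathcal N^2/(r^2+r_*^2)$. Then $D>0$ on all of $r\ge r_h$, for every $\rho$, $\vec E$ and $\vec B$. For massive flavors our formulas are to be evaluated on the solution for $\theta$ and $\phi$.

Appendix A also shows that such solutions are smooth in ingoing coordinates at both $r_*$ and $r_h$. The results of section 2 therefore apply.

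### 3.2 The Source

Varying $\mathcal L$ with respect to the metric at fixed $A'_\mu$ is the same as varying eq. (3.2) at fixed $J^\mu$. In the coordinates $(t,r)$, and raising indices with $\gamma^{\mu\nu}$,
$$
\mathcal U^{\mu\nu}=-\frac nw\Big[\tau^2\frac{\partial\xi}{\partial\gamma_{\mu\nu}}-J^\mu J^\nu+\mathcal F^\mu\mathcal F^\nu\Big],\qquad \mathcal U^r{}_r=-\frac{w}{hn}.\tag{3.6}
$$
The radial fluxes are $\mathcal U^r{}_\mu=-\mathcal F_\mu$ [5]. In the notation of section 2, $\mathcal P=\vec E\cdot\vec J$ and $\vec{\mathcal F}$ is the Lorentz force density.

The derivatives of $\xi$ are
$$
\frac{\partial\xi}{\partial\gamma_{tt}}=-r^2(r^4+B^2),\qquad
\frac{\partial\xi}{\partial\gamma_{ti}}=-r^2(\vec E\times\vec B)_i,
$$
$$
\frac{\partial\xi}{\partial\gamma_{ij}}=r^2E_iE_j+hB_iB_j+(r^4h-r^2E^2)\,\delta_{ij}.
$$
Introduce
$$
k=\frac{n}{\sqrt D},\qquad a_E=\zeta_*+r^4\Delta,\qquad a_B=\zeta_*+(r^4-r_h^4)\,\Delta .\tag{3.7}
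$$
Using eq. (3.5), the components we need become
$$
-\,\mathcal U^i{}_v=\frac{k}{r^4-r_*^4}\Big[(r^4-r_h^4)\big(\rho\vec J+\zeta\,\vec E\times\vec B\big)-(\vec E\cdot\vec J)\,\vec{\mathcal F}\Big]^i,
$$
$$
\mathcal U^{\langle i}{}_{j\rangle}=\frac{k}{r^4-r_*^4}\Big[r^4J_{\langle i}J_{j\rangle}-\mathcal F_{\langle i}\mathcal F_{j\rangle}-\zeta r^4E_{\langle i}E_{j\rangle}-\zeta(r^4-r_h^4)B_{\langle i}B_{j\rangle}\Big].
$$
Both brackets vanish at $r_*$, by eqs. (A.3) and (A.4). We may therefore subtract from each its value at $r_*$. This removes the terms containing $\vec{\mathcal F}$ and leaves difference quotients:
$$
-\,\mathcal U^i{}_v=k\big[\rho J^i+a_B(\vec E\times\vec B)^i\big],\tag{3.8}
$$
$$
\mathcal U^{\langle i}{}_{j\rangle}=k\big[J_{\langle i}J_{j\rangle}-a_EE_{\langle i}E_{j\rangle}-a_BB_{\langle i}B_{j\rangle}\big].\tag{3.9}
$$
For $\theta=B=0$, eq. (3.9) reduces to the tensor source of ref. [8].

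The same kernel $k$ determines the electrostatic potential, by eq. (A.6):
$$
A_t'=k\rho .\tag{3.10}
$$
Finally, using $\vec E\cdot\vec J=h_*\Sigma_*$ and $\mathcal U^v{}_v=\mathcal U^t{}_t+\mathcal P/h$,
$$
-\,\mathcal U^v{}_v=\frac1h\Big[\frac nw\big(h^2\Sigma^2-h_*^2\Sigma_*^2\big)-h_*\Sigma_*\Big].\tag{3.11}
$$
This is finite at $r_*$. It is also finite at $r_h$, where $n=1$ and $w=-h_*\Sigma_*$.

### 3.3 The Stress-Energy Tensor

The counterterms for a flat boundary are [2, 19]
$$
\mathcal L_{\rm ct}=\frac{\mathcal N}{4}\sqrt{-\gamma}\,\Big[\cos^4\theta+F_{\mu\nu}F^{\mu\nu}\log\frac{r_c}{\Lambda}\Big].\tag{3.12}
$$
The expansion of $\frac14\cos^4\theta$ reproduces the usual $\frac14-\frac12\theta^2+\frac5{12}\theta^4$. The first term contributes a multiple of $\delta^\mu_\nu$. The second subtracts $\mathcal N\log(r_c/\Lambda)$ times the Maxwell stress-energy tensor of the external field.

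Inserting eqs. (3.8) and (3.9) into eq. (2.8) gives eq. (1.1), with
$$
K=\int_{r_h}^\infty dr\,k,\qquad
\chi_{E,B}=\lim_{r_c\to\infty}\Big[\int_{r_h}^{r_c}dr\,k\,a_{E,B}-\mathcal N\log\frac{r_c}{\Lambda}\Big].\tag{3.13}
$$
These are finite, since $k\sim1/(\mathcal Nr^3)$ and $a_{E,B}\sim\mathcal N^2r^2$ at large $r$. The coefficient $K$ is positive. Both $K$ and $\chi_E-\chi_B$ are independent of the renormalization scale $\Lambda$.

The energy density is $\langle T^{tt}\rangle=\epsilon_0(s_A)+\mathcal E$, where
$$
\mathcal E=\lim_{r_c\to\infty}\Big[-\int_{r_h}^{r_c}dr\,\mathcal U^v{}_v-\frac{\mathcal N}{4}\,r^3\sqrt h\cos^4\theta\Big|_{r_c}-\frac{\mathcal N}{2}(E^2+B^2)\log\frac{r_c}{\Lambda}\Big]\tag{3.14}
$$
and the integrand is eq. (3.11). The last independent component is the trace, which we derive in appendix B:
$$
\langle T^\mu{}_\mu\rangle=2\mathcal N\,m\,\mathrm{Re}\,c+\frac{\mathcal N}{2}\,(E^2-B^2).\tag{3.15}
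$$
Eqs. (1.1), (3.14) and (3.15) give all ten components. By construction they satisfy $\partial^\mu\langle T_{\mu\nu}\rangle=F_{\nu\lambda}J^\lambda$.

The same $K$ and $\chi_B$ appear in both lines of eq. (1.1). As a result, with $u^\mu=(1,\vec u)$ and $E^\mu=F^{\mu\nu}u_\nu$, the tensor takes the covariant form
$$
\langle T^{\mu\nu}\rangle=\mathsf w\,u^\mu u^\nu+K J^\mu J^\nu+\mathsf P\,\eta^{\mu\nu}+\chi_B\,F^{\mu\alpha}F^\nu{}_\alpha+(\chi_B-\chi_E)\,E^\mu E^\nu .\tag{3.16}
$$
The scalars $\mathsf w=Ts+O(\mathcal N)$ and $\mathsf P$ are fixed by the energy density and the trace.

Eq. (3.16) describes two polarized fluids, one moving along $u^\mu$ and one along $J^\mu$. Symmetry would allow a cross term $u^{(\mu}J^{\nu)}$, but none is present. This remains true at $\rho=0$, where the current comes entirely from pairs.

## 4. Heat Currents and Thermoelectric Response

### 4.1 The Heat Current

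Following ref. [5], we define the chemical potential as $\mu=A_t(\infty)-A_t(r_h)$, and the magnetization $\vec M$ as the renormalized integral of $\partial\mathcal L/\partial\vec B$. Eq. (3.10) gives $\mu=K\rho$. The Noether form of the source [5],
$$
-\,\mathcal U^i{}_t=J^iA_t'+\Big(\frac{\partial\mathcal L}{\partial\vec B}\times\vec E\Big)^i,
$$
together with eq. (3.8), gives $\vec M\times\vec E=\chi_B\,\vec E\times\vec B$. Eqs. (1.1) and (2.10) then yield
$$
Q^i\equiv\langle T^{ti}\rangle-\mu J^i-(\vec M\times\vec E)^i=\frac{Ts}{\Gamma_q}\,f^i .\tag{4.1}
$$

Both sides grow linearly in time when $\vec{\mathcal F}\neq0$, and they agree at each time, including their constant terms. The combination $\langle T^{ti}\rangle-Ts\,f^i/\Gamma_q$ is therefore a finite, time-independent observable that measures the flavor fields' energy current. It consists only of the charge and magnetization terms. To all orders in $\vec E$ and $\vec B$, the flavor fields transport heat only by setting the plasma in motion.

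### 4.2 Gradients

We may add to eq. (2.5) any source-free solution of the linearized equations. Take the first-order fluid/gravity metric of ref. [20], linearized in a velocity $\tilde u^i$ and a temperature perturbation that are linear functions of $x^\mu$. All higher terms in the derivative expansion vanish for such profiles. The metric is thus an exact solution of the linearized equations, provided the Euler equations hold.

This solution contributes $Ts\,\tilde u^i$ to the momentum density and $-\frac{s}{2\pi}\partial^{\langle i}\tilde u^{j\rangle}$ to the stress. The components that act on a static string are
$$
\delta g_{ri}=-\tilde u_i,\qquad \delta g_{vi}=-\frac{r_h^4}{r^2}\,\tilde u_i+r\,\dot{\tilde u}_i .
$$
The component $\delta g_{vv}$ drops out of the Nambu-Goto action because $g^{vv}=0$.

Rewriting the action in terms of $X^i+\tilde u^i/r$ reduces it to that of section 2.4, with $V^i=\tilde u^ir_h^4/r^4$. The additional force is therefore $\Gamma_q(\tilde u^i-\dot{\tilde u}^i/r_h)$, as follows also from ref. [21]. The Euler equation gives $\dot{\tilde u}_i=-\partial_iT/T$.

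Now let $\vec u$ denote the sum of the velocity in eq. (2.8b) and $\tilde u^i$. For gradients of order $\varepsilon$, we find the following.

- The stress in eq. (1.1) acquires the viscous term $-\frac{s}{2\pi}\partial^{\langle i}u^{j\rangle}$.
- The momentum density and the trace keep their form, so that $\vec Q=Ts\,\vec u$.
- The equations of motion and the force on a quark become

$$
\partial_t\langle T^{tt}\rangle+Ts\,\vec\nabla\cdot\vec u=\vec E\cdot\vec J,\qquad Ts\,\partial_t\vec u+s\vec\nabla T=\rho\vec E+\vec J\times\vec B,\tag{4.2}
$$
$$
\vec f=\frac{\Gamma_q}{Ts}\,\vec Q+\frac{\sqrt\lambda}{2}\,\vec\nabla T .\tag{4.3}
$$
The last term is minus the gradient of the quark's thermal free energy $-\frac12\sqrt\lambda\,T$, as it should be.

Eq. (4.2) has time-independent solutions at any $\vec E$ and $\vec B$. A temperature gradient $\vec\nabla T=\vec{\mathcal F}/s$ balances the Lorentz force, and an expansion $\vec\nabla\cdot\vec u=\vec E\cdot\vec J/Ts$ carries away the Joule heat. These solutions are valid over distances small compared with $1/\varepsilon T$.

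### 4.3 Pinned Quarks and the Nernst Effect

To relax momentum we add a uniform density $n_q$ of pinned quarks and antiquarks, smeared over the $S^5$. We take $\Gamma\equiv n_q\Gamma_q$ to be of order $\mathcal N$, so that these strings are also probes. Their momentum flux adds $-\Gamma\vec u$ to the force density in eq. (4.2).

We work to linear order in $\vec E$ and $\vec\nabla T$ and to leading order in $\varepsilon$. The stationary velocity is now of order $\varepsilon^0$. We include it by boosting the background, in whose rest frame the electric field is $\vec E+\vec u\times\vec B$. The last term in eq. (4.3) is negligible compared with $s\vec\nabla T$.

Take $\vec B$ along $\hat z$, and represent vectors in the plane by $a=a_x+ia_y$. A subscript $h$ denotes evaluation at the horizon of the equilibrium embedding. Eqs. (3.4) and (4.2) become
$$
J=\rho u+\sigma_0\,(E-iBu),\qquad s\nabla T=\rho E-iBJ-\Gamma u,\qquad \sigma_0=\frac{r_h^2\Sigma_h-i\rho B}{r_h^4+B^2}.
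$$
With $\tilde\rho\equiv\rho-iB\sigma_0$, the solution is
$$
u=\frac{\tilde\rho E-s\nabla T}{\Gamma+iB\tilde\rho}.
$$
Using $Q=Ts\,u$, we read off
$$
\sigma=\sigma_0+\frac{\tilde\rho^{\,2}}{\Gamma+iB\tilde\rho},\qquad
\alpha=\frac{s\tilde\rho}{\Gamma+iB\tilde\rho},\qquad
\bar\kappa=\frac{Ts^2}{\Gamma+iB\tilde\rho}.\tag{4.4}
$$

The same $\alpha$ arises from $J$ and from $Q$, as Onsager reciprocity requires. As $\Gamma\to0$ we recover the clean values $\sigma=\rho/iB$ and $\alpha=s/iB$.

The structure of eq. (4.4) is familiar from magnetohydrodynamics [22] and from bottom-up models of momentum relaxation [23]. Here every ingredient, including the impurities, belongs to the string theory construction, and $B$ need not be small.

In an open circuit, $J=0$, we obtain
$$
E=s\left[\rho+\Gamma\,\frac{\rho\Sigma_h+iB\zeta_hr_h^2}{r_h^2\,(\rho^2+\zeta_hB^2)}\right]^{-1}\nabla T .\tag{4.5}
$$
The real and imaginary parts of the coefficient are the Seebeck and Nernst signals. The Nernst signal vanishes when pair production is switched off, $\zeta_h\to0$. At $\rho=0$ it is exactly linear in $B$ and independent of the flavor mass, with magnitude
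$$
\frac{sB}{\Gamma}=\frac{\pi N_c^2\,T}{\sqrt\lambda\,n_q}\,B .
$$

Notice that $\alpha$ is of order $N_c^2$, rather than $N_fN_c$. A slow time dependence $e^{-i\omega t}$ replaces $\Gamma$ by $\Gamma-i\omega Ts$. Expanding in $\varepsilon$ at fixed $\omega$ then gives $\alpha\to i\tilde\rho/\omega T$. This pole is the linear growth found in ref. [5]: the probe expansion and the DC limit do not commute.

## 5. Some Limits

### 5.1 $E=0$

Here $r_*=r_h$, $D=\Sigma^2$, $a_B=\zeta$ and $-\mathcal U^v{}_v=n\Sigma$. The quantity $\mathcal E$ is then the flavor free energy at fixed $\rho$. Eq. (3.14) says that the first-order change in the energy at fixed entropy equals the change in the free energy at fixed temperature. This is the correct thermodynamic identity, and it includes the horizon term that ref. [5] identified as missing.

Differentiating $\int dr\,n\Sigma$, which is stationary with respect to the embedding, gives $\partial\mathcal E/\partial\rho=K\rho$ and $\partial\mathcal E/\partial B=\chi_BB$. Hence $\mu$ and $M=-\chi_BB$ take their thermodynamic values. Eq. (1.1) reduces to the standard relation $P_\perp=P_\parallel-MB$ for the pressures across and along $\vec B$.

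### 5.2 $\theta=0$, $\rho=0$, $B=0$

Now $r_*^4=r_h^4+E^2$ and $J=\mathcal Nr_*E$. The difference between the pressures along and across $\vec E$ is
$$
P_\parallel-P_\perp=-\mathcal NE^2\lim_{r_c\to\infty}\left[\int_{r_h}^{r_c}\frac{r^2\,dr}{\sqrt{(r^2+r_*^2)(r^4+r_*^2r^2+E^2)}}-\log\frac{r_c}{\Lambda}\right].\tag{5.1}
$$

For $E\ll r_h^2$ the bracket is $\frac12\log(\Lambda^2/2r_h^2)$. In this limit the Born-Infeld action becomes the Maxwell action, and the same logarithm appears in the anisotropic metric function of ref. [10].

For $E\gg r_h^2$, the substitution $z=r^2/E+\frac12$ turns the integral into
$$
\frac12\int_{1/2}dz\,\frac{z-\frac12}{\sqrt{(z^2-\frac14)(z^2+\frac34)}}.
$$
The term with $z$ in the numerator is elementary. The other becomes a complete elliptic integral on setting $z=1/(2\cos\varphi)$. With $\mathbf K$ written as a function of the modulus,
$$
P_\parallel-P_\perp=-\mathcal NE^2\left[\frac12\log\frac{2\Lambda^2}{E}-\frac14\,\mathbf K\Big(\frac{\sqrt3}{2}\Big)\right].\tag{5.2}
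$$

The prescription of ref. [6] omits the range $r_h<r<r_*$ from eq. (5.1). The omitted integral tends to zero at weak field and to a positive constant at strong field, so no choice of $\Lambda$ can compensate for it. Open strings in that region cannot signal the boundary, but gravitons can. Ref. [8] makes the same point for the tensor channel in the context of entanglement.

## 6. Conclusion

Including the back-reaction of the D7-branes yields a finite and symmetric stress-energy tensor at order $N_fN_c$, in constant external fields of any strength and orientation. The secular growth belongs entirely to the entropy and velocity of the $\mathcal N=4$ plasma. What remains is the time-independent flavor contribution in eq. (3.16). A test quark separates the two operationally, and a density of such quarks gives the finite thermoelectric coefficients of eq. (4.4).

Our results have some limitations. They are first order in $\lambda N_f/N_c$, and eq. (4.4) is the leading term in that expansion. For massive flavors the embedding must still be found from its equation of motion. We have excluded embeddings that end at a conical singularity between $r_*$ and $r_h$. We have also not studied stability, and in a strong magnetic field the solution $\theta=0$ need not be the preferred one.

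A natural extension would be to gradients that are not of order $N_f/N_c$. These would give the flavor corrections to the viscosities of the current-carrying state.

## A. Identities at the Open String Horizon

Define
$$
d=r_*^4-r_h^4,\quad Z=r_*^4+B^2,\quad b=\vec E\cdot\vec B,\quad \vec S=\vec E\times\vec B,\quad \vec C=r_*^2\vec E+\frac{b}{r_*^2}\vec B .
$$
The condition $\xi(r_*)=0$ reads $dZ=r_*^4E^2+b^2$. Using it, we find $\vec C\cdot\vec S=0$ and
$$
\vec E\cdot\vec C=\frac{dZ}{r_*^2},\qquad S^2=Z(E^2-d),\qquad C^2=Z\Big(d+\frac{b^2}{r_*^4}\Big),\qquad C^2+S^2=\frac{dZ^2}{r_*^4},
$$
$$
\vec C\times\vec B=r_*^2\vec S,\qquad \vec S\times\vec B=r_*^2\vec C-Z\vec E,
$$
$$
S_iS_j-C_iC_j=S^2\delta_{ij}-ZE_iE_j-\frac{dZ}{r_*^4}B_iB_j .
$$
The current (3.4) and the force density are
$$
\vec J=\frac{\Sigma_*\vec C+\rho\vec S}{Z},\qquad \vec{\mathcal F}=\frac{r_*^2\,(\rho\vec C+\Sigma_*\vec S)}{Z}.
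$$
Since $\Sigma_*^2-\rho^2=\zeta_*Z$, it follows that
$$
\vec E\cdot\vec J=\frac{d\,\Sigma_*}{r_*^2}=h_*\Sigma_*,\qquad \vec E\cdot\vec{\mathcal F}=d\rho,\qquad r_*^2\vec J-\frac{\vec{\mathcal F}\times\vec B}{r_*^2}=\Sigma_*\vec E,\tag{A.1}
$$
$$
\vec J^{\,2}=\frac{d\rho^2}{r_*^4}+\zeta_*\Big(d+\frac{b^2}{r_*^4}\Big),\qquad \vec{\mathcal F}^2=d\rho^2+\zeta_*r_*^4(E^2-d),\tag{A.2}
$$
$$
(\vec E\cdot\vec J)\,\vec{\mathcal F}=d\,\big(\rho\vec J+\zeta_*\vec S\big),\tag{A.3}
$$
$$
\mathcal F_{\langle i}\mathcal F_{j\rangle}=r_*^4J_{\langle i}J_{j\rangle}-\zeta_*\big(r_*^4E_{\langle i}E_{j\rangle}+d\,B_{\langle i}B_{j\rangle}\big).\tag{A.4}
$$

**Factorization.** Let $y=r^4$. Eq. (3.2) gives $y\,w^2=\zeta\,(y-y_h)\,\xi+q(y)$, where
$$
q=(y-y_h)^2\rho^2-y(y-y_h)\vec J^{\,2}+y\,(\vec E\cdot\vec J)^2-(y-y_h)\vec{\mathcal F}^2 .
$$
Eqs. (A.1) and (A.2) give $q(y_*)=0$ and $\partial_yq(y_*)=-\zeta_*d\,(y_*+r_0^4)$. The polynomial $q$ is quadratic with leading coefficient $\rho^2-\vec J^{\,2}$. Therefore
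$$
\frac{y\,w^2}{y-y_*}=\zeta\,(y-y_h)(y+r_0^4)-\zeta_*d\,(y+r_0^4)+(y-y_*)\,\frac{y_h\rho^2-\zeta_*b^2}{y_*}.\tag{A.5}
$$
Substituting $\zeta=\zeta_*+(y-y_*)\Delta$ extracts a second factor of $y-y_*$. Using $r_0^4-b^2/y_*=y_hB^2/y_*$, we obtain eq. (3.5).

In particular $D(r_h)=r_h^4\Sigma_*^2/r_*^4$, so that $w(r_h)=-\vec E\cdot\vec J$.

**Smoothness.** The components of $G_{\mu\nu}J^\nu$ are
$$
G_{t\nu}J^\nu=-h\rho+\frac{\vec E\cdot\vec{\mathcal F}}{r^2}=-\rho\,\frac{r^4-r_*^4}{r^2},\qquad
G_{i\nu}J^\nu=r^2J_i-\frac{\vec E\cdot\vec J}{h}E_i-\frac{(\vec{\mathcal F}\times\vec B)_i}{r^2}.\tag{A.6}
$$
The first gives eq. (3.10). The second vanishes at $r_*$ by eq. (A.1), so $A_i'$ is smooth there.

In ingoing coordinates $F_{ri}=A_i'+E_i/h$. Its only possible pole at $r_h$ comes from the term
$$
\frac{E_i}{h}\Big(1+\frac{n\,\vec E\cdot\vec J}{w}\Big),
$$
and the bracket vanishes at $r_h$.

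The square root in eq. (3.1) equals $\tau n\xi/w=\tau k\,r^2(r^4+r_0^4)$, which is finite and positive. The matrix in the Born-Infeld determinant is thus smooth and invertible in ingoing coordinates for all $r\ge r_h$. Hence $U_{ab}$ is smooth there as well.

## B. The Trace

Write $\mathcal K^\mu{}_\nu=\delta^\mu_\nu+\psi^\mu{}_\nu$, with trace $\psi$. Before counterterms, the trace of eq. (2.7) is $3\sqrt{-\gamma}\,\psi/\kappa_5$. The surfaces of constant $r$ in eq. (2.3) are intrinsically flat, so the radial Hamiltonian constraint is
$$
6\psi+\psi^2-\psi^\mu{}_\nu\psi^\nu{}_\mu=2\kappa_5\,U_{\perp\perp},
$$
where $\perp$ denotes the unit normal.

At zeroth order, $\psi^\mu{}_\nu$ falls as $r^{-4}$ and is traceless at that power. Its first-order correction tends to a constant times $\delta^\mu_\nu$. The quadratic terms therefore fall faster than $r^{-4}$ and drop out.

Eq. (3.6) gives $\sqrt{-\gamma}\,U_{\perp\perp}=-W/n$. Adding the trace of the counterterms,
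$$
\langle T^\mu{}_\mu\rangle=\lim_{r\to\infty}\Big[-\frac Wn+\mathcal N r^3\sqrt h\,\cos^4\theta\Big].
$$
At large $r$,
$$
W=\mathcal N\cos^3\theta\;r^3\sqrt h\,\Big(1+\frac{B^2-E^2}{2r^4}+\dots\Big),\qquad n^2\cos^2\theta=1+\frac{4m\,\mathrm{Re}\,c}{r^4}+\dots,
$$
where the omitted terms fall faster than $r^{-4}$. Eq. (3.15) follows. Its two terms are the explicit breaking of scale invariance by the mass and the conformal anomaly associated with the logarithm in eq. (3.12).
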